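\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand*{\I}{\mathrm{i}}
\newcommand*{\e}{\mathrm{e}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\jsc}{sc}

\begin{document}

\title{Spin conservation and spin flips of arbitrary odd order
in the Kapitza-Dirac effect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Kapitza-Dirac scattering of electrons that move along the axis of two
  counterpropagating laser waves is treated beyond three photons and
  beyond the lowest order in the intensity. For circular polarization,
  the Dirac equation is shown to possess a conserved spin operator. It
  splits the equation exactly into two two-component equations and
  closes every spin-flip resonance at every intensity. An elliptical
  admixture opens the resonance with $2N+1$ photons for one spin
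  orientation only, so that each odd order acts as a spin polarizer. We
  derive its Rabi frequency in closed form for all $N$. It is a finite
  product for weak fields of any photon energy, and it is given by
  elliptic integrals for fields of any intensity, small photon energy,
  and small ellipticity. The known three-photon spin-flip frequency is
  contained as a special case.
\end{abstract}

\maketitle

\paragraph{Introduction}

A standing light wave can act as a Bragg grating for free electrons.
This Kapitza-Dirac effect \cite{KD,Batelaan} has been observed with two
exchanged photons \cite{Freimund}, in a regime where the spin plays
almost no role. Ahrens, Bauke, Keitel, and M\"uller
\cite{Ahrens12,Ahrens13} showed that this changes when three photons take
part. An electron that travels along the axis of a linearly polarized
standing wave is then diffracted with a complete spin flip. In third
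order of perturbation theory and for wave numbers $k\ll m$, they found
the Rabi frequency $\Omega_0=e^3\hat E^3/(24m^3k^2)$. Here $\hat E$ is
the field amplitude, $m$ and $-e$ are the electron's mass and charge, and
$\hbar=c=1$.

Spin-dependent diffraction has since been predicted for two-color fields
\cite{McGregor,Dellweg16,DellwegPRL}, for two-photon scattering
\cite{Erhard,Ahrens17}, and for four-photon scattering \cite{Ebadati}.
Closest to the present work is that of Dellweg and M\"uller
\cite{Dellweg17}. They found that, in lowest order, the three-photon flip
is absent for two circularly polarized beams and affects only one spin
orientation if a linearly or elliptically polarized beam is combined with
a circularly polarized one. They proposed the latter arrangement as a
spin polarizer. Their Volkov-state method requires that one beam exchange
just a single photon, and stronger fields have been addressed by
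simulations and few-level models \cite{Dellweg16,Dellweg17,Elsner}. The
obstacle is a lack of solutions in counterpropagating waves. For circular
polarization and motion along the axis, the Klein-Gordon equation reduces
to Mathieu's equation \cite{King}, but the Dirac states have been
constructed numerically \cite{Borzdov} or quasiclassically
\cite{Raicher}. To our knowledge, no spin-flip Rabi frequency is known
for resonances that exchange several photons with each beam, or to all
orders in the intensity of both beams.

In this Letter, we obtain both. The starting point is an exact equation
of motion for a spin operator, Eq.~\eqref{eq:law}. It decouples the Dirac
equation for circular polarization, and it determines the spin-flip
amplitude when the polarization is elliptical. The Rabi frequencies of
all odd orders follow in Eqs.~\eqref{eq:weak} and \eqref{eq:strong}.

\paragraph{Relativistic theory}

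Two transverse plane waves are described by
$e\bm A=\bm a_r(u)+\bm a_l(v)$ with $u=t-z$ and $v=t+z$. The canonical
momentum perpendicular to the $z$ axis is conserved, and we take it to
vanish. With two commuting sets of Pauli matrices $\tau_j$ and
$\sigma_j$, we represent the Dirac matrices as $\alpha_x=\tau_1\sigma_1$,
$\alpha_y=\tau_1\sigma_2$, $\alpha_z=\tau_3$, and $\beta=\tau_1\sigma_3$.
The spin along the axis is then $\sigma_3/2$, and the Dirac Hamiltonian
reads
\begin{gather}
  H=-\I\tau_3\partial_z+\tau_1(R+L)\,,\label{eq:dirac}\\
  R=\bm\sigma\cdot\bm a_r+\frac m2\sigma_3\,,\qquad
  L=\bm\sigma\cdot\bm a_l+\frac m2\sigma_3\,.\nonumber
\end{gather}
Consider the Hermitian operator $\Xi=\mathrm{diag}(R,L)$, where the
blocks refer to $\tau_3=\pm1$. The kinetic term of $H$ cancels the
explicit time dependence of $\Xi$, because
$(\partial_t+\partial_z)R=(\partial_t-\partial_z)L=0$. The remaining
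commutator follows from
\begin{equation}
  R(R+L)-(R+L)L=R^2-L^2=\bm a_r^2-\bm a_l^2
  \label{eq:RL}
\end{equation}
and its adjoint. Thus, for arbitrary waveforms,
\begin{equation}
  D\Xi\equiv\partial_t\Xi+\I[H,\Xi]=(\bm a_r^2-\bm a_l^2)\,\tau_2\,.
  \label{eq:law}
\end{equation}

For two circularly polarized waves with $|\bm a_r|=|\bm a_l|=a$, the
operator $\Xi$ is conserved, whatever their frequencies and senses of
rotation. Its eigenvalues are $\pm\kappa/2$ with
$\kappa=\sqrt{m^2+4a^2}$, and it reduces to $m\sigma_3/2$ for $a\to0$.
Unequal constant amplitudes are covered as well if $m/2$ is replaced by
$m/2\pm(\bm a_l^2-\bm a_r^2)/(2m)$ in $R$ and $L$, respectively, which
again gives $R^2=L^2$. Circularly polarized waves therefore cannot drive
resonant transitions between the two spin states at any photon order.

Switching the field on and off has only a bounded effect. Let two
circular waves of equal amplitude $a$ be multiplied by an envelope $w(t)$
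that rises once from 0 to 1 and falls back to 0. The blocks of
$\hat\Xi=\Xi/\sqrt{\Xi^2}$ are spin projections on two unit vectors with
the common polar angle $\theta=\arctan(2aw/m)$. By Eq.~\eqref{eq:law},
$D\hat\Xi=\dot\theta\,\partial_\theta\hat\Xi$. Since
$\partial_\theta\hat\Xi$ anticommutes with $\hat\Xi$ and both square to
one, the expectation value obeys
$|d\langle\hat\Xi\rangle/dt|\le|\dot\theta|
(1-\langle\hat\Xi\rangle^2)^{1/2}$. Hence
$\arccos\langle\hat\Xi\rangle$ changes by at most $2\arctan(2a/m)$.
Outside the pulse $\hat\Xi=\sigma_3$, and so the total spin-flip
probability satisfies
\begin{equation}
  P_{\rm flip}\le\frac{4a^2}{m^2+4a^2}
  \label{eq:bound}
\end{equation}
for every interaction time.

\paragraph{Intensity-dependent Bragg condition}

From now on, the two waves have the same frequency and
\begin{equation}
\begin{aligned}
  a_{r,x}+\I a_{r,y}&=a\e^{\I ku}+b_r\e^{-\I ku}\,,\\
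  a_{l,x}+\I a_{l,y}&=-a\e^{\I kv}-b_l\e^{-\I kv}\,.
\end{aligned}
\label{eq:field}
\end{equation}
The real amplitudes $b_r$ and $b_l$ make the polarization elliptical. The
linearly polarized wave of Ref.~\cite{Ahrens12} corresponds to
$b_r=b_l=a=e\hat E/(4k)$.

We first set $b_r=b_l=0$ and introduce $m_{1,2}=(\kappa\pm m)/2$, which
satisfy $m_1m_2=a^2$. The normalized eigenvectors of $R$ are
\begin{equation}
\begin{aligned}
  \zeta_r^\uparrow&=\bigl(\sqrt{m_1},\ \sqrt{m_2}\,\e^{\I ku}\bigr)^T
  /\sqrt\kappa\,,\\
  \zeta_r^\downarrow&=\bigl(-\sqrt{m_2}\,\e^{-\I ku},\ \sqrt{m_1}\bigr)^T
  /\sqrt\kappa\,.
\end{aligned}
\label{eq:zeta}
\end{equation}
Those of $L$ follow by $\e^{\pm\I ku}\to-\e^{\pm\I kv}$. According to
Eq.~\eqref{eq:RL}, $R+L$ maps the eigenvectors of $L$ onto multiples of
those of $R$. Explicitly, $(R+L)\zeta_l^\uparrow=M\zeta_r^\uparrow$ and
$(R+L)\zeta_l^\downarrow=-M^*\zeta_r^\downarrow$ with
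\begin{equation}
  M=m_1-m_2\e^{2\I kz}\,,\qquad |M|^2=m^2+4a^2\sin^2kz\,.
\end{equation}
The ansatz
\begin{equation}
  \psi^\uparrow=\e^{-\I Et}
  \begin{pmatrix}f\,\zeta_r^\uparrow\\ g\,\zeta_l^\uparrow\end{pmatrix},
  \qquad
  \psi^\downarrow=\e^{-\I Et}
  \begin{pmatrix}f\,\zeta_r^\downarrow\\ -g\,\zeta_l^\downarrow\end{pmatrix}
  \label{eq:ansatz}
\end{equation}
therefore turns the Dirac equation, without approximation, into
\begin{equation}
  (E+\I\partial_z)f=Mg\,,\qquad (E-\I\partial_z)g=M^*f
  \label{eq:reduced}
\end{equation}
for spin up, and into the same system with $M\leftrightarrow M^*$ for
spin down.

The Bloch solutions $f(z)$, $g(z)$ of Eq.~\eqref{eq:reduced} equal
$\e^{\I pz}$ times functions of period $\pi/k$. We normalize these
dressed states to unit mean density. Their energies
$E^{\uparrow,\downarrow}(p)$ are labeled such that they tend to
$\sqrt{m^2+p^2}$ for $a\to0$. The absorption of $N+1$ photons from the
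right-moving wave and the emission of $N$ photons into the left-moving
wave, together with a flip from up to down, is resonant if
\begin{equation}
  E^\downarrow(p+\nu k)=E^\uparrow(p)+k\,,\qquad \nu=2N+1\,.
  \label{eq:bragg}
\end{equation}
We call these two states $\psi_0^\uparrow$ and $\psi_\nu^\downarrow$,
their components $f_0,g_0$ and $f_\nu,g_\nu$, and their energies
$\mathcal E\mp k/2$. For $a\to0$, Eq.~\eqref{eq:bragg} is the Bragg
condition of Ref.~\cite{Ahrens12} and gives
\begin{equation}
  4\mathcal E^2=\nu^2\bigl(k^2+m^2/J\bigr)\,,\qquad J=N(N+1)\,.
  \label{eq:freebragg}
\end{equation}

\paragraph{A setup for spin-selective scattering}

We now keep $a$ arbitrary and let $b_r$ and $b_l$ be of a small order
$b$. They add a bounded term $V$ to the Hamiltonian. In the rotating
frame $\psi=\e^{-\I kt\sigma_3/2}\tilde\psi$, the unperturbed Hamiltonian
is static and has the levels $E^\uparrow-k/2$ and $E^\downarrow+k/2$,
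while $V$ oscillates with frequency $2k$. Condition \eqref{eq:bragg}
states that $\psi_0^\uparrow$ and $\psi_\nu^\downarrow$ are $2k$ apart.
As usual in the Bragg regime, we exclude accidental resonances. That is,
no further level with quasimomentum in $p+k\mathbb Z$ shall be $2k$ away
from these two states or from the spin-down state $\psi_0^\downarrow$ of
quasimomentum $p$.

These quasimomenta yield a discrete spectrum without accumulation points.
Let $V_I(t)$ be the perturbation in the interaction picture and
$V_{\rm av}$ its time average, which connects only levels $2k$ apart.
Acting on our three states, $\int_0^t(V_I-V_{\rm av})\,dt'$ is $O(b)$
uniformly in $t$. One integration by parts in Duhamel's formula then
shows that $V_{\rm av}$ reproduces their exact evolution over a time $T$
up to an error $O(b+b^2T)$. For $b\to0$ and a bounded number of Rabi
cycles, an electron that starts in $\psi_0^\uparrow$ thus has the
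occupation probabilities
\begin{equation}
  |c_0^\uparrow|^2=\cos^2\frac{\Omega_NT}2\,,\qquad
  |c_\nu^\downarrow|^2=\sin^2\frac{\Omega_NT}2\,.
  \label{eq:rabi}
\end{equation}
Here $\Omega_N=2|\mathcal V|$ and
$\mathcal V=\overline{\psi_\nu^{\downarrow\dagger}V\psi_0^\uparrow}$,
where the bar denotes the average over $z$ and $t$. An electron that
starts in $\psi_0^\downarrow$ stays there. Angular momentum alone would
allow it to go over to $\psi_\nu^\uparrow$ already at $b=0$, and it is
the conservation of $\Xi$ that forbids this. At $T=\pi/\Omega_N$, all
electrons of an unpolarized beam have spin down. The three-photon
polarizer of Ref.~\cite{Dellweg17} thereby extends to all odd orders and
to arbitrary $a$.

\paragraph{Spin-flip Rabi frequency}

To first order in $b$, Eq.~\eqref{eq:law} reads
\begin{equation}
  D\,\delta\Xi+\I[V,\Xi]=2a(b_r\cos2ku-b_l\cos2kv)\,\tau_2\,,
  \label{eq:linear}
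\end{equation}
where $D$ and $\Xi$ now refer to $b=0$ and $\delta\Xi$ is the change of
$\Xi$. We place this relation between the two resonant states and
average. The first term is a total derivative and drops out, and the
second gives $\I\kappa\mathcal V$. For the right-hand side we define
\begin{equation}
\begin{aligned}
  F&=f_\nu^*f_0\,,& S&=f_\nu^*g_0+g_\nu^*f_0\,,\\
  G&=g_\nu^*g_0\,,& W&=f_\nu^*g_0-g_\nu^*f_0\,,
\end{aligned}
\end{equation}
and expand $F=\sum_nF_n\e^{\I nkz}$, and likewise $G$, $S$, and $W$. Only
odd $n$ occur. Equations \eqref{eq:zeta} and \eqref{eq:ansatz} give
$\psi_\nu^{\downarrow\dagger}\tau_2\psi_0^\uparrow
=(2\I a/\kappa)\,\e^{2\I kt}W\cos kz$, and therefore
\begin{equation}
  \mathcal V=\frac{a^2}{\kappa^2}
  \bigl[b_r(W_{-3}+W_{-1})-b_l(W_1+W_3)\bigr]\,.
  \label{eq:V}
\end{equation}

By Eq.~\eqref{eq:reduced}, the four products obey the closed system
$\I F'=kF+MW$, $\I G'=-kG+M^*W$, $\I S'=2\mathcal EW$, and
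$\I W'=2\mathcal ES-2M^*F-2MG$. In Fourier space, it becomes
\begin{subequations}\label{eq:rec}
\begin{align}
  (n+1)kF_n&=m_2W_{n-2}-m_1W_n\,,\label{eq:recF}\\
  (n-1)kG_n&=m_2W_{n+2}-m_1W_n\,,\label{eq:recG}\\
  nkS_n&=-2\mathcal EW_n\,,\label{eq:recS}\\
  nkW_n&=2m_1(F_n+G_n)-2\mathcal ES_n\nonumber\\
  &\quad-2m_2(F_{n+2}+G_{n-2})\,.
\end{align}
\end{subequations}
Equation \eqref{eq:recF} at $n=-1$ and Eq.~\eqref{eq:recG} at $n=1$ imply
$m_1W_{\mp1}=m_2W_{\mp3}$. Together with Eq.~\eqref{eq:recS}, this
reduces Eq.~\eqref{eq:V} to
\begin{equation}
  \Omega_N=\frac{m_1k}{\kappa\mathcal E}\,
  \bigl|b_rS_{-1}+b_lS_1\bigr|\,,
  \label{eq:exact}
\end{equation}
which is exact in $a$ and $k$. We evaluate it in two complementary
regimes.

\paragraph{Weak fields of arbitrary photon energy}

Let $b_l=0$ and $a\to0$, so that $m_1\simeq m$, $m_2\simeq a^2/m$, and
$\Omega_N\simeq2a^2|b_rW_{-3}|/m^2$. For free electrons only the harmonic
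$n=-\nu$ is present. Their components are $\sqrt{(E\pm p)/(2E)}$, and
Eq.~\eqref{eq:freebragg} gives
\begin{equation}
  |W_{-\nu}|=k\sqrt{\frac{J}{\mathcal E^2-k^2/4}}
  =\frac{2Jk}{\sqrt{\nu^2m^2+4J^2k^2}}\,.
  \label{eq:W0}
\end{equation}
Away from elastic Bragg resonances, the harmonic $n$ is of order
$m_2^{|n+\nu|/2}$. For $-\nu<n\le-3$ we may therefore drop the terms with
index $n+2$ in Eqs.~\eqref{eq:rec}. Eliminating $F$, $G$, and $S$ leaves
\begin{equation}
  \Bigl[nk^2-\frac{4\mathcal E^2}n+\frac{4m^2n}{n^2-1}\Bigr]W_n
  =\frac{4a^2(n-1)\,W_{n-2}}{(n+1)(n-3)}\,.
\end{equation}
The bracket factorizes by virtue of Eq.~\eqref{eq:freebragg}. With
$n=-2j-1$, we find
\begin{multline}
  \frac{W_{-2j-1}}{W_{-2j-3}}
  =\frac{2(2j+1)(j+1)^2}{(j+2)(N-j)(N+j+1)}\\
  \times\frac{Ja^2}{m^2-4j(j+1)Jk^2}\,.
  \label{eq:ratio}
\end{multline}
The first fraction, multiplied over $j=1,\dots,N-1$, equals $N$. This
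follows from $\prod_j2(2j+1)=(2N)!/(2\,N!)$ and
$\prod_j(N+j+1)=(2N)!/(N+1)!$. The Rabi frequency in leading order is
thus
\begin{equation}
  \Omega_N=\frac{4Nk\,|b_r|}{\sqrt{\nu^2m^2+4J^2k^2}}
  \prod_{j=0}^{N-1}\frac{Ja^2}{|m^2-4j(j+1)Jk^2|}\,.
  \label{eq:weak}
\end{equation}
Its poles lie at $p=(j-N)k$ and belong to the excluded elastic
resonances.

Although it was derived for small $b_r$, Eq.~\eqref{eq:weak} is the
complete amplitude of order $2N+1$ for any ratio $b_r/a$. To see this,
note that photons of the components $a$ and $b_r$ carry angular momentum
$+1$ and $-1$ along $z$, respectively. If $\ell$ of the absorbed photons
stem from $b_r$, the spin changes by $1-2\ell$, and so $\ell$ is 0 or 1.
The term $\ell=0$ is the amplitude for circular polarization, which
vanishes by Eq.~\eqref{eq:law}. The term $\ell=1$ is linear in $b_r$. The
right-moving beam may therefore even be linearly polarized.

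For $N=1$, a nonzero $b_l$ could add only a term $b_r^2b_l$ to the flip
from up to down. It belongs to purely circular waves and vanishes, too.
With $b_r=a=e\hat E/(4k)$, we obtain for the linearly polarized standing
wave
\begin{equation}
  \Omega_1=\frac{\Omega_0}{\sqrt{1+16k^2/(9m^2)}}\,,
\end{equation}
which recovers the result of Ref.~\cite{Ahrens12} for $k\ll m$.

\paragraph{Fields of arbitrary intensity}

Next we take $k\to0$ at fixed $a$ and $N$. Write $M=|M|\e^{\I\chi}$. The
phase $\chi$ is periodic and has the derivative
$\chi'=k(1-m\kappa/|M|^2)$. Extracting the factors $\e^{\pm\I\chi/2}$
from $f$ and $g$ replaces $M$ by $|M|$ in Eq.~\eqref{eq:reduced}, and it
replaces $E$ by $E\mp\chi'/2$ for spin up and down. For
$\mathcal E>\kappa$, the local momentum $q=\sqrt{\mathcal E^2-|M|^2}$ has
no zeros. The WKB solutions
\begin{multline}
  \begin{pmatrix}f\\ g\end{pmatrix}
  =\frac{C}{\sqrt{2q}}
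  \begin{pmatrix}\sqrt{\mathcal E+q}\;\e^{\pm\I\chi/2}\\
  \sqrt{\mathcal E-q}\;\e^{\mp\I\chi/2}\end{pmatrix}\\
  \times\exp\Bigl\{\I\int_0^z\Bigl[q\mp\frac{\mathcal E(k+\chi')}{2q}
  \Bigr]dz'\Bigr\}
  \label{eq:wkb}
\end{multline}
are then accurate to $O(k)$ over one period. The upper signs refer to
$\psi_0^\uparrow$, the lower ones to $\psi_\nu^\downarrow$, and
$C^{-2}=\overline{\mathcal E/q}$. We keep $p/k$ at a fixed distance from
the integers, i.e., from the elastic resonances. The two eigenvalues of
the period map then stay separated, and the functions \eqref{eq:wkb} are
the Bloch solutions to the same accuracy.

The Bragg condition \eqref{eq:bragg} now takes the form
\begin{equation}
  2N+1=\overline{\frac{\mathcal E}{q}
  \Bigl(2-\frac{m\kappa}{|M|^2}\Bigr)}\,.
  \label{eq:strongbragg}
\end{equation}
The right-hand side diverges for $\mathcal E\to\kappa$ and tends to 1 for
$\mathcal E\to\infty$. Its derivative with respect to $\mathcal E$ is
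$-\overline{(2|M|^2-m\kappa)\,q^{-3}}$. This is negative by Chebyshev's
integral inequality, because both factors increase with $|M|$ and the
first has the positive mean $m^2+\kappa^2-m\kappa$. There is hence
exactly one resonant energy for every $N\ge1$ and every intensity.

We substitute $\sin kz=\sn s$, where the Jacobi functions have the
modulus $\rho=2a/P$ with $P=\sqrt{\mathcal E^2-m^2}$. Their quarter
periods are $K$ and $K'$, and $\rho'=\sqrt{1-\rho^2}$. Then $q=P\dn s$
and $C^2=\pi P/(2K\mathcal E)$. Equation \eqref{eq:wkb} gives $S=C^2Y/q$
with $Y=|M|\exp[-\I\int_0^z\mathcal E(k+\chi')\,dz'/q]$, so that
\begin{equation}
  S_{\mp1}=\frac{I_\pm}{2K\mathcal E}\,,\qquad
  I_\pm=\int_{-K}^{K}Y\,(\cn s\pm\I\sn s)\,ds\,.
  \label{eq:I}
\end{equation}
These integrals can be done by residues. The logarithmic derivative
\begin{equation}
  \frac{d\ln Y}{ds}
  =\frac{4a^2\sn s\cn s\dn s+\I m\kappa\mathcal E/P}{m^2+4a^2\sn^2s}
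  -\frac{2\I\mathcal E}{P}
  \label{eq:logder}
\end{equation}
has the periods $2K$ and $2\I K'$. Its denominator vanishes at
$s=\pm\I y$, where $0<y<K'$ is defined by
\begin{equation}
  \jsc(y,\rho')=m/(2a)\,.
\end{equation}
At these points $\sn s=\pm\I m/(2a)$, $\cn s=\kappa/(2a)$, and
$\dn s=\mathcal E/P$. The residue of \eqref{eq:logder} is therefore 1 at
$\I y$ and 0 at $-\I y$. At $s=\pm\I K'+x$, expression \eqref{eq:logder}
equals $-1/x-2\I\mathcal E/P+O(x)$. Thus $Y$ is meromorphic, with one
simple zero and one simple pole per period cell, and
\begin{equation}
  Y(\pm\I K'+x)=r_\pm\Bigl[\frac1x-\frac{2\I\mathcal E}P+O(x)\Bigr]\,.
  \label{eq:pole}
\end{equation}

As in Hermite's solution of Lam\'e's equation \cite{WW}, this means that
$Y\propto\e^{-\I\gamma s}h(s-\I y)/h(s-\I K')$ with the theta function
$h(s)=\vartheta_1(\pi s/2K)$ and a constant $\gamma$. The quotient has
the period $2K$. It does not wind along the real axis, since it is
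deformed into 1 by $y\to K'$ without developing a real zero. By
Eq.~\eqref{eq:strongbragg}, the phase of $Y$ falls by $\nu\pi$ over $2K$,
and so $\gamma=\nu\pi/(2K)$. The relation
$h(s+2\I K')=-\e^{\pi(K'-\I s)/K}h(s)$ now yields
$Y(s+2\I K')=\e^\Lambda Y(s)$ with
\begin{equation}
  \Lambda=\frac\pi K\bigl[(2N+2)K'-y\bigr]\,.
  \label{eq:Lambda}
\end{equation}
In particular, $r_+=\e^\Lambda r_-$. Moreover,
$Y(s)Y(-s)=m^2+4a^2\sn^2s$ implies $r_+r_-=-P^2$. It follows that
$r_\pm=\eta P\e^{\pm\Lambda/2}$ with a common factor $\eta$ of unit
modulus.

The function $\cn s\pm\I\sn s$ vanishes at $\pm\I K'$ and equals
$\pm2\I/(\rho x)+O(x)$ at $\mp\I K'+x$. The integrand of $I_\pm$ has the
period $2K$ and gains the factor $\e^{2\Lambda}$ under $s\to s+4\I K'$.
In a cell of this size it has only one pole, at $\mp\I K'$, and by
Eq.~\eqref{eq:pole} the residue is $\pm2\mathcal Er_\mp/a$. We integrate
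around the rectangle that lies below the real axis for $I_+$ and above it
for $I_-$. This gives
$(\e^{-2\Lambda}-1)I_+=4\pi\I\mathcal Er_-/a$ and
$(1-\e^{2\Lambda})I_-=-4\pi\I\mathcal Er_+/a$, or
\begin{equation}
  I_\pm=\mp\frac{2\pi\I\eta\,\mathcal EP}{a}\,
  \frac{\e^{\pm\Lambda/2}}{\sinh\Lambda}\,.
\end{equation}
Inserting this into Eqs.~\eqref{eq:I} and \eqref{eq:exact}, we arrive at
\begin{equation}
  \Omega_N=\frac{\pi(\kappa+m)Pk}{2\kappa\mathcal EKa}\,
  \frac{\bigl|b_r\e^{\Lambda/2}-b_l\e^{-\Lambda/2}\bigr|}{\sinh\Lambda}\,,
  \label{eq:strong}
\end{equation}
up to terms of higher order in $k$. For an elliptically polarized
standing wave with $b_r=b_l=\epsilon a$ and $0<\epsilon\ll1$, this
simplifies to
\begin{equation}
  \Omega_N=\epsilon k\,
  \frac{\pi(\kappa+m)P}{2\kappa\mathcal EK\cosh(\Lambda/2)}\,.
  \label{eq:standing}
\end{equation}

The weak-field limit provides an independent check for every $N$. For
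$a\to0$ one has $\mathcal E/P\to\nu$, $K\to\pi/2$, and
$\e^{-\pi K'/K}\simeq\rho^2/16\simeq Ja^2/m^2$. From
$\jsc(K'-y,\rho')=P/m$ follows $\e^{2(K'-y)}\to(N+1)/N$.
Equation \eqref{eq:standing} then becomes
\begin{equation}
  \Omega_N\simeq\frac{4N}{2N+1}\,[N(N+1)]^N
  \Bigl(\frac am\Bigr)^{2N+1}\epsilon k\,,
  \label{eq:limit}
\end{equation}
which is exactly the limit $k\to0$ of Eq.~\eqref{eq:weak}.

This power law does not persist in strong fields. For $a\gg m$, the
weight $m\kappa/|M|^2$ in Eq.~\eqref{eq:strongbragg}, whose mean is one,
concentrates at the nodes $\sin kz=0$. The Bragg condition becomes
$K=\pi(N+1)/2$, while $y\to0$ and $\Lambda\to4K'$. The Rabi frequency
saturates at
\begin{equation}
  \Omega_N\to\frac{\epsilon k}{(N+1)\cosh2K'}\,.
\end{equation}
Since $K'\to\pi/2$ for large $N$, the saturated value decreases only as
the inverse of the photon number.

\paragraph{The role of the spin}

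A spinless particle on the axis feels only $(\bm a_r+\bm a_l)^2$, which
has the period $\pi/k$. All odd diffraction orders are closed to it. For
an electron, a translation by $\pi/k$ combined with $\sigma_3$ is a
symmetry for any polarization, so that odd orders are always spin
flipped. Equation \eqref{eq:law} identifies what drives these flips,
namely the modulation of $\bm a_r^2-\bm a_l^2$.

This settles the question of whether circularly polarized beams can
resonantly pass their angular momentum to the spin of an electron on the
axis \cite{FreimundSG,Dellweg17}. The zero of the lowest-order amplitude
found in Ref.~\cite{Dellweg17} persists to all orders. That work also
reports spin-flip oscillations for circular polarization in simulations
at high intensity. For the example given there,
$a=80\,\mathrm{keV}/\sqrt2$, the bound \eqref{eq:bound} applies and gives
$P_{\rm flip}<0.047$. A larger value cannot be a property of the
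untruncated Dirac equation in that field.

A small transverse momentum $p_\perp$ adds a perturbation that oscillates
with frequency $k$ in the rotating frame. It drives the spin-preserving
transition $\psi_0^\uparrow\to\psi_\nu^\uparrow$, which competes with the
flip in lowest-order theory \cite{Ahrens12}. At nonzero intensity,
however, this transition is detuned by the spin splitting
$E^\uparrow-E^\downarrow\simeq\overline{\chi'/q}\,\big/\,\overline{1/q}$
that follows from Eq.~\eqref{eq:wkb}. The splitting is strictly positive,
since $\chi'$ has zero mean and both $\chi'$ and $1/q$ increase with
$|M|$. Barring accidental resonances, Eq.~\eqref{eq:rabi} therefore
remains valid for $b\to0$ at fixed $p_\perp/b$. The protection is narrow
in weak fields, where the splitting is of order $a^4$.

\paragraph{Experimental considerations}

For orientation, we take the photon energy $k=3.1\,$keV of
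Ref.~\cite{Ahrens12} together with $b_r=a=0.1\,m$ and $b_l=0$. This
corresponds to a linearly polarized beam of
$3.4\times10^{23}\,\mathrm{W/cm^2}$ and a circularly polarized beam of
half that intensity. Equation \eqref{eq:weak} gives
$\Omega_1\approx8\,$eV and $\Omega_2\approx1.8\,$eV, so that complete
polarization takes about $0.25\,$fs with three photons and $1.2\,$fs with
five. These are leading-order estimates, and the electron momentum must
be tuned to the intensity-shifted resonance. Higher orders need slower
electrons. By Eq.~\eqref{eq:freebragg}, the mean kinetic energy drops
from $31\,$keV for $N=1$ to about $11\,$keV for $N=2$.

Like Ref.~\cite{Ahrens12}, we have used the single-particle Dirac
equation in plane waves. Focusing is neglected, and so is the anomalous
magnetic moment, which is not contained in Eq.~\eqref{eq:law}.
Equation \eqref{eq:rabi} describes dressed states at constant amplitude,
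and the switching has been analyzed only for circular polarization.
Spontaneous emission is a serious limitation. The Thomson estimate
$\frac23\alpha k\,\overline{(e\bm A)^2}/m^2$ for its rate, with the
fine-structure constant $\alpha$, gives roughly $0.2$ and $0.8$ photons
during the two pulses above. This favors low orders and a large
ellipticity.

\paragraph{Conclusions}

The spin of an electron on the axis of two counterpropagating waves obeys
the exact law \eqref{eq:law}. For circular polarization, this law
decouples the Dirac equation and rules out resonant spin flips at any
intensity. For elliptical polarization, it leads to a spin-polarizing
resonance at each odd photon number, with the closed-form Rabi
frequencies \eqref{eq:weak} and \eqref{eq:strong}. They extend the
three-photon spin flip to all odd orders and, for small ellipticity, to
all intensities. They do not cover a large ellipticity combined with a
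high intensity, or orders $N\ge2$ with both beams linearly polarized.
Equation \eqref{eq:law} holds in these cases as well, but their Rabi
frequencies remain to be found.

\begin{thebibliography}{99}

\bibitem{KD} P.~L. Kapitza and P.~A.~M. Dirac,
Math. Proc. Cambridge Philos. Soc. \textbf{29}, 297 (1933).

\bibitem{Batelaan} H.~Batelaan, Rev. Mod. Phys. \textbf{79}, 929 (2007).

\bibitem{Freimund} D.~L. Freimund, K.~Aflatooni, and H.~Batelaan,
Nature \textbf{413}, 142 (2001); D.~L. Freimund and H.~Batelaan,
Phys. Rev. Lett. \textbf{89}, 283602 (2002).

\bibitem{Ahrens12} S.~Ahrens, H.~Bauke, C.~H. Keitel, and C.~M\"uller,
Phys. Rev. Lett. \textbf{109}, 043601 (2012).

\bibitem{Ahrens13} S.~Ahrens, H.~Bauke, C.~H. Keitel, and C.~M\"uller,
Phys. Rev. A \textbf{88}, 012115 (2013).

\bibitem{McGregor} S.~McGregor, W.~C.-W. Huang, B.~A. Shadwick, and
H.~Batelaan, Phys. Rev. A \textbf{92}, 023834 (2015).

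\bibitem{Dellweg16} M.~M. Dellweg, H.~M. Awwad, and C.~M\"uller,
Phys. Rev. A \textbf{94}, 022122 (2016).

\bibitem{DellwegPRL} M.~M. Dellweg and C.~M\"uller,
Phys. Rev. Lett. \textbf{118}, 070403 (2017).

\bibitem{Erhard} R.~Erhard and H.~Bauke,
Phys. Rev. A \textbf{92}, 042123 (2015).

\bibitem{Ahrens17} S.~Ahrens, Phys. Rev. A \textbf{96}, 052132 (2017);
S.~Ahrens, Z.~Liang, T.~\v{C}ade\v{z}, and B.~Shen,
Phys. Rev. A \textbf{102}, 033106 (2020).

\bibitem{Ebadati} A.~Ebadati, M.~Vafaee, and B.~Shokri, arXiv:1803.02748.

\bibitem{Dellweg17} M.~M. Dellweg and C.~M\"uller,
Phys. Rev. A \textbf{95}, 042124 (2017); arXiv:1701.05951.

\bibitem{Elsner} I.~Elsner and C.~M\"uller, arXiv:2507.06703.

\bibitem{King} B.~King and H.~Hu, Phys. Rev. D \textbf{94}, 125010 (2016).

\bibitem{Borzdov} G.~N. Borzdov, arXiv:1606.02812; arXiv:1707.01140.

\bibitem{Raicher} E.~Raicher and Q.~Z. Lv, arXiv:2502.13689.

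\bibitem{WW} E.~T. Whittaker and G.~N. Watson,
\emph{A Course of Modern Analysis}, 4th ed. (Cambridge University Press,
Cambridge, 1927), Chaps.~XXI--XXIII.

\bibitem{FreimundSG} D.~L. Freimund and H.~Batelaan,
Laser Phys. \textbf{13}, 892 (2003).

\end{thebibliography}

\end{document}
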